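\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\D}{{\boldsymbol\Delta}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textit{#1}}}

\begin{document}

\title[Braids and permutations: a short proof]
{Braids and permutations:\\ a short proof of Lin's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V. Lin proved that a homomorphism from the braid group $B_k$ to the
symmetric group $\bS(n)$ has cyclic image if $n<k\ne4$, and also if it
is transitive and $6<k<n<2k$. For $n=2k$ and $k>6$ he found exactly
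three conjugacy classes of non-cyclic transitive homomorphisms, all
imprimitive. We give a short elementary proof of these results. It
counts the fixed points of certain subgroups of the commutator subgroup
$B'_k$, and it yields the classification in the larger range $n<3k-6$.
\end{abstract}

\maketitle

\section{Introduction}

In 1947 E. Artin \cite{Art} determined the transitive homomorphisms
$B_k\to\bS(k)$. V.~Lin \cite[Theorems A and F]{Lin} carried the
classification to all degrees $n\le2k$, provided $k>6$. His theorem
describes the coverings of small degree of the configuration space of
$k$ points in the plane, and it has been applied to mapping class
groups \cite{Par,CM}.

Lin's proof is long. It relies on Artin's theorem, on Chebyshev's
theorem about primes, on explicit computations of twisted cohomology,
on Jordan's theorem about primitive groups, and on a study of many
small cases. For $n=2k$ it is written out for $k>8$, the cases $k=7,8$
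being credited to S.~Orevkov. In the range $n\le k$ a simple proof was
later found by S.~Kolay \cite{Kol1}, who determined the smallest
non-cyclic quotient of $B_k$; see also \cite{CaM}, and \cite{Kol2} for
the commutator subgroup. Those arguments bound the order of the image
from below, which does not settle the degrees $n>k$. For $k<n\le2k$
I know of no earlier proof besides Lin's.

The proof given here covers the whole range and uses none of the
theorems just mentioned.

\subsection{Notation and some definitions}
We put $\D_k=\{1,\dots,k\}$ and write $\bS(X)$ and $\bA(X)$ for the
symmetric and alternating groups of a finite set $X$. For $I\subseteq X$
the group $\bS(I)$ is regarded as a subgroup of $\bS(X)$. Groups act on
the left. By $\Fix H$ we mean the set of points fixed by every element
of $H$, and by $\supp s$ the set of points moved by a permutation $s$.

A homomorphism is \emph{cyclic}, \emph{transitive} or \emph{imprimitive}
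if its image is so. Two homomorphisms to symmetric groups are
\emph{conjugate} if they define isomorphic actions. A group $G$ is
\emph{perfect} if it equals its commutator subgroup $G'$.

\subsection{Canonical presentation of $B_k$}\label{ss:pres}
The group $B_k$ has generators $\sigma_1,\dots,\sigma_{k-1}$ and
defining relations
\begin{equation}\label{eq:braid}
\sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|\ge2),\qquad
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}.
\end{equation}
We recall their standard consequences. The element
$\alpha=\sigma_1\cdots\sigma_{k-1}$ satisfies
$\alpha\sigma_i\alpha^{-1}=\sigma_{i+1}$ for $i\le k-2$, and $\alpha^k$
is central. The homomorphism $\chi\colon B_k\to\mathbb Z$,
$\sigma_i\mapsto1$, has kernel $B'_k$; so a homomorphism of $B_k$ is
cyclic exactly when it is trivial on $B'_k$. The \emph{canonical
epimorphism} $\mu\colon B_k\to\bS(k)$ sends $\sigma_i$ to $(i,i+1)$. Its
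kernel, the pure braid group $PB_k$, is the normal closure of
$\sigma_1^2$.

\subsection{Band generators and the subgroups $K_I$}\label{ss:band}
For $1\le p<q\le k$ put
$$
a_{pq}=a_{qp}=(\sigma_{q-1}\cdots\sigma_{p+1})\,\sigma_p\,
(\sigma_{q-1}\cdots\sigma_{p+1})^{-1}.
$$
Thus $a_{i,i+1}=\sigma_i$, \ $\chi(a_{pq})=1$ and $\mu(a_{pq})=(p,q)$.
We need the following relations of Birman, Ko and Lee
\cite[Proposition 2.1]{BKL}:
\begin{align}
\sigma_ia_{pq}&=a_{pq}\sigma_i &&(p,q\notin\{i,i+1\}),\label{eq:far}\\
a_{qr}a_{pq}&=a_{pr}a_{qr}=a_{pq}a_{pr} &&(p<q<r).\label{eq:tri}
\end{align}
For $I\subseteq\D_k$ we set
$$
B_I=\langle a_{pq}\mid p,q\in I,\ p\ne q\rangle,\qquad K_I=B_I\cap B'_k.
$$
Then $K_I$ is normal in $B_I$, and $\mu(K_I)\subseteq\bA(I)$. If
$I=\{j,\dots,k\}$, then $B_I=\langle\sigma_j,\dots,\sigma_{k-1}\rangle$,
so that $K_I$ is a homomorphic image of $B'_{k-j+1}$.

\subsection{Main results}
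The first result is Theorem A of \cite{Lin}.

\begin{ThmA}
Let $k>4$ and $n<k$.

$a)$ Every homomorphism $B'_k\to\bS(n)$ is trivial. Hence every
homomorphism $B_k\to\bS(n)$ is cyclic.

$b)$ Every homomorphism $B'_k\to B_n$ is trivial. The image of every
homomorphism $B_k\to B_n$ is trivial or infinite cyclic.
\end{ThmA}

\noindent For $n<k\le3$ the groups $\bS(n)$ and $B_n$ are themselves
cyclic, so the assertions about $B_k$ hold whenever $n<k\ne4$.

\begin{Definition}[model homomorphisms]\label{def:model}
Let $u,v$ be commuting permutations of a finite set $Y$. We define
$\varphi_{u,v}\colon B_k\to\bS(Y\times\D_k)$ by
\begin{equation}\label{eq:model}
\sigma_i(y,j)=
\begin{cases}
(uy,\,i+1)&\text{if } j=i,\\
(y,\,i)&\text{if } j=i+1,\\
(vy,\,j)&\text{otherwise.}
\end{cases}
\end{equation}
The first relation in \eqref{eq:braid} holds because $uv=vu$. Both sides
of the second one carry $(y,i)$, $(y,i+1)$, $(y,i+2)$ to
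$(u^2vy,i+2)$, $(uvy,i+1)$, $(vy,i)$, and any other $(y,j)$ to
$(v^3y,j)$.

If $\#Y=1$ we obtain $\mu$. If $Y=\{1,2\}$ and $\varepsilon=(1,2)$, we put
$$
\varphi_1=\varphi_{\varepsilon,1},\qquad
\varphi_2=\varphi_{1,\varepsilon},\qquad
\varphi_3=\varphi_{\varepsilon,\varepsilon}.
$$
When the point $(y,j)$ is given the number $2j-2+y$, these are Lin's
three \emph{model homomorphisms} $B_k\to\bS(2k)$. Families of this kind
with larger $Y$ appear in \cite[Sec.~6]{Lin} and \cite{FNST}.
\end{Definition}

\begin{ThmB}
Let $k>6$ and $n<3k-6$, and let $\psi\colon B_k\to\bS(n)$ be non-cyclic
and transitive. Then either

$a)$ $n=k$ and $\psi$ is conjugate to $\mu$, or

$b)$ $n=2k$ and $\psi$ is conjugate to exactly one of
$\varphi_1,\varphi_2,\varphi_3$.

\noindent The homomorphisms $\varphi_1,\varphi_2,\varphi_3$ are
non-cyclic, transitive and imprimitive.
\end{ThmB}

\noindent Since $2k<3k-6$ precisely when $k>6$, Theorem B contains both
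parts of Lin's Theorem F, including $k=7,8$. It also describes the
intransitive actions, orbit by orbit: on an orbit where the action is
cyclic, all $\sigma_i$ act as one and the same cycle.

\subsection{Strategy and location of proofs}
Section \ref{sec:aux} contains four lemmas. Theorem A is proved in
Section \ref{sec:small}, and Theorem B in Section \ref{sec:main}, in the
following three steps.

\head{One fixed point.} The group $K_{\{3,\dots,k\}}$ permutes the
cycles of $\psi(\sigma_1)$. This observation is Lin's; it underlies his
homomorphism $\Omega$ \cite[Sec.~5]{Lin}. We draw only one conclusion
from it: if this group has no fixed point, then $\psi(\sigma_1)^2=1$.
In that case $\psi$ factors through $\bS(k)$, and a classical argument
produces a fixed point after all.

\head{Blocks.} Let $F_i$ and $F_{ij}$ be the fixed sets of the groups
$K_I$ obtained by omitting one or two strings. The $\binom k2$ sets
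$F_{ij}\setminus(F_i\cup F_j)$ are disjoint and have the same size, so
they are empty. It follows that $F_1,\dots,F_k$ form a system of blocks.
This is the new step, and it replaces the cohomology and the case
analysis of \cite{Lin}. The nearest earlier idea is Kolay's count of
the images of the $\binom k2$ band generators in a quotient group
\cite{Kol1}.

\head{Coordinates.} Once the blocks are known, the braid relations
force formula \eqref{eq:model}.

\section{Auxiliary results}\label{sec:aux}

\subsection{Some properties of permutations}
The first lemma is the part of Lin's method that we retain.

\begin{Lemma}\label{lm:cycles}
Let $P$ be a perfect group with no non-trivial action on fewer than $d$
points. Let $P$ act on a finite set $X$, and let $s\in\bS(X)$ commute
with this action. If $\#X<rd$, then $P$ fixes every point of every
$r$-cycle of $s$.
\end{Lemma}

\begin{proof}
The group $P$ permutes the $r$-cycles of $s$. There are fewer than $d$
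of them, so $P$ preserves each one. It acts there through the
centralizer of an $r$-cycle in $\bS(r)$, which is cyclic. As $P$ is
perfect, this action is trivial.
\end{proof}

The next lemma is a weak form of the classical description of subgroups
of small index in $\bS(k)$; cf.\ \cite[Sec.~5.2]{DM}. The first half of
its proof is Bochert's argument \cite{Boc}.

\begin{Lemma}\label{lm:index}
Let $k>6$ and let $\bS(k)$ act on a non-empty set $X$ with $\#X<3k-6$.
Then $\bA(I)$ has a fixed point in $X$ for some $I\subseteq\D_k$ with
$\#I\ge k-1$.
\end{Lemma}

\begin{proof}
Let $H$ be the stabilizer of a point, and let $J\subseteq\D_k$ be a set
of the largest size with $H\cap\bS(J)=\{1\}$. Then $(\#J)!\le\#X<3k$.
Since $l!\ge6l$ for $l\ge4$, this forces $\#J<k/2$. By maximality, $H$
contains an element $g\ne1$ supported in $\D_k\setminus J$. Take
$p\in\supp g$. Again by maximality, $H$ contains an element $h\ne1$
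supported in $J\cup\{p\}$, and $h$ must move $p$. The supports of $g$
and $h$ have just one common point, so $[g,h]\in H$ is a $3$-cycle.

Let $m$ be the largest size of a set $I$ for which
$\Fix\bA(I)\subseteq X$ is non-empty. We have shown that $m\ge3$. By
conjugation, $\Fix\bA(I)\ne\varnothing$ for all $I$ of size $m$. Two
alternating groups $\bA(I)$, $\bA(I')$ of degree at least $3$ with
$I\cap I'\ne\varnothing$ generate $\bA(I\cup I')$. Hence the sets
$\Fix\bA(I)$ with $\#I=m$ and $1\in I$ are pairwise disjoint. If
$m\le k-2$, we obtain the contradiction
$$
\#X\ge\binom{k-1}{m-1}\ge\binom{k-1}{2}\ge3(k-2).
$$
Thus $m\ge k-1$.
\end{proof}

\subsection{Elementary properties of braid groups}
Parts $(a)$ and $(b)$ of the following lemma are due to Artin \cite{Art}
and to Gorin and Lin \cite{GL} respectively.

\begin{Lemma}\label{lm:collapse}
Let $k>4$ and $i\ne j$.

$a)$ The normal closure of $\sigma_i\sigma_j^{-1}$ in $B_k$ is $B'_k$.

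$b)$ The group $B'_k$ is perfect.

$c)$ If $k>5$, then $\psi(\sigma_i\sigma_j^{-1})\ne1$ for every
non-trivial homomorphism $\psi$ of $B'_k$.
\end{Lemma}

\begin{proof}
Let $s_l$ be the image of $\sigma_l$ in a quotient $G$ of $B_k$. If two
neighbours $s_l,s_{l+1}$ commute, they are equal by \eqref{eq:braid}.
Then $s_{l-1}$ commutes with $s_l$, and $s_{l+2}$ with $s_{l+1}$. So the
equality spreads to all generators, and $G$ is cyclic.

$a)$ Suppose $s_i=s_j$, where $i<j$. If $j\ne i+2$, then $s_{i+1}$
commutes with $s_j=s_i$. If $j=i+2$, then at least one of
$s_{i-1},s_{j+1}$ exists, since $k>4$, and it commutes with $s_i=s_j$.
In both cases $G$ is cyclic.

$b)$ Take $G=B_k/(B'_k)'$. The group $G'$ is abelian and all $s_l$ are
congruent modulo $G'$, so they induce the same automorphism of $G'$.
The element $s_1s_2^{-1}\in G'$ commutes with $s_4$, hence with $s_2$.
Thus $s_1$ and $s_2$ commute, and $G'=\{1\}$.

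$c)$ The element $z=\sigma_i\sigma_j^{-1}$ commutes with some
$\sigma_l$: take $l=i$ if $|i-j|\ge2$, and $l=m-2$ or $l=m+3$ if
$\{i,j\}=\{m,m+1\}$. Since $B_k=B'_k\langle\sigma_l\rangle$, the
conjugates of $z$ in $B_k$ are its conjugates in $B'_k$. By $(a)$ they
generate $B'_k$.
\end{proof}

\begin{Lemma}\label{lm:K}
$a)$ If $\#(I\cap J)\ge2$, then $K_I$ and $K_J$ generate $K_{I\cup J}$.

$b)$ If $i+1\notin I$, then $\sigma_iK_I\sigma_i^{-1}=K_{\tau(I)}$,
where $\tau=(i,i+1)$.

$c)$ If $\#I=\#J$, then $K_I$ and $K_J$ are conjugate in $B_k$.
\end{Lemma}

\begin{proof}
$a)$ Take distinct $p,q\in I\cap J$ and put $a=a_{pq}$. Each of the
three elements occurring in \eqref{eq:tri} lies in the group generated
by the other two. Hence the elements $a_{pr}$ with
$r\in(I\cup J)\setminus\{p\}$ generate $B_{I\cup J}$, and so
$B_{I\cup J}=\langle B_I,B_J\rangle$. Now $B_I=K_I\langle a\rangle$,
$B_J=K_J\langle a\rangle$, and $a$ normalizes $N=\langle K_I,K_J\rangle$.
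Therefore $B_{I\cup J}=N\langle a\rangle$. Passing to the kernel of
$\chi$, we get $K_{I\cup J}=N$.

$b)$ For $p\ne i,i+1$, relations \eqref{eq:tri} give
$\sigma_ia_{pi}\sigma_i^{-1}=a_{p,i+1}$. The remaining generators of
$B_I$ commute with $\sigma_i$ by \eqref{eq:far}.

$c)$ By $(b)$, an element $i\in I$ may be replaced by $i+1$ whenever
$i<k$ and $i+1\notin I$. Such moves take $I$ to the set of the $\#I$
largest elements of $\D_k$.
\end{proof}

\section{Homomorphisms $B'_k\to\bS(n)$ and $B'_k\to B_n$, \ $n<k$}
\label{sec:small}

We prove Theorem A by induction from $k-3$ to $k$. In the initial cases
we use the copy of $B_{k-2}$ inside $B'_k$, as Lin does, and Artin's
device of examining the orders of products of consecutive generators.

\begin{proof}[Proof of Theorem A]
$a)$ We may assume that $n=k-1$. Suppose that
$\psi\colon B'_k\to\bS(k-1)$ is non-trivial. By Lemma
\ref{lm:collapse}$(b)$ its image is a perfect subgroup of $\bA(k-1)$.
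This excludes $k=5$, since $\bA(4)$ is solvable. For $k>5$ the
permutations
$$
c_i=\psi(\sigma_i\sigma_{k-1}^{-1}),\qquad 1\le i\le k-3,
$$
satisfy the relations of $B_{k-2}$. By Lemma \ref{lm:collapse}$(c)$ they
are non-trivial and pairwise distinct.

Let $k=6$ and $g=c_1c_2c_3$. By Sec.~\ref{ss:pres}, $g^4$ commutes with
$c_1$, whereas $g^2c_1g^{-2}=c_3\ne c_1$. So $4$ divides the order of
$g$, which is impossible in $\bA(5)$.

Let $k=7$. Both $g=c_1c_2$ and $h=c_1c_2c_1$ conjugate $c_1$ to
$c_2\ne c_1$, whereas $g^3=h^2$ commutes with $c_1$. So the orders of
$g$ and $h$ are divisible by $3$ and by $2$ respectively. Both elements
centralize $c_4\ne1$. But all elements of $\bA(6)$ have prime power
order, so the centralizer of $c_4$ has prime power order too. This is a
contradiction.

Let $k\ge8$ and $P=K_{\{4,\dots,k\}}$. As an image of $B'_{k-3}$, the
group $P$ is perfect and, by induction, has no non-trivial action on
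fewer than $k-3$ points. The permutation $s=\psi(\sigma_1\sigma_2^{-1})$
commutes with $\psi(P)$. It is even and non-trivial, so
$\#\supp s\ge3$. Since $k-1<2(k-3)$, Lemma \ref{lm:cycles} shows that
$P$ fixes $\supp s$ pointwise. Thus $P$ moves at most $k-4$ points, and
hence none. This contradicts $\psi(\sigma_4\sigma_5^{-1})\ne1$.

$b)$ This part is deduced as in \cite{Lin} and is not used below. By
$(a)$, the image of a homomorphism $B'_k\to B_n$ is a perfect subgroup
of $PB_n$. It is trivial, because $PB_n$ has a finite normal series with
free quotients \cite{Mar}. So every homomorphism $B_k\to B_n$ is cyclic,
and it remains to recall that $B_n$ is torsion free \cite{FN}.
\end{proof}

\section{Homomorphisms $B_k\to\bS(n)$, \ $n<3k-6$}\label{sec:main}

Throughout this section $k>6$, and $B_k$ acts transitively and
non-cyclically on a set $X$ of $n<3k-6$ points. For $T\subseteq\D_k$
with $\#T\le2$ we put
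$$
F_T=\Fix K_{\D_k\setminus T}\subseteq X,
$$
and we write $F_i$ and $F_{ij}$ for $F_{\{i\}}$ and $F_{\{i,j\}}$
($i\ne j$). By Lemma \ref{lm:K}$(c)$, the size of $F_T$ depends only on
$\#T$. The set $F_\varnothing=\Fix B'_k$ is $B_k$-invariant and is not
the whole of $X$, so it is empty.

\subsection{One fixed point}

\begin{Lemma}\label{lm:fixed}
The sets $F_{ij}$ are non-empty.
\end{Lemma}

\begin{proof}
Suppose they are empty. Then $P=K_{\{3,\dots,k\}}$ has no fixed point.
This group commutes with $\sigma_1$ and is an image of $B'_{k-2}$, where
$k-2>4$. By Lemma \ref{lm:collapse}$(b)$ and Theorem A$(a)$, Lemma
\ref{lm:cycles} applies with $d=k-2$. As $n<3d$, it shows that
$\sigma_1$ has no cycle of length $r\ge3$ on $X$. Thus $\sigma_1^2$ acts
trivially, and the action factors through $\mu\colon B_k\to\bS(k)$.

By Lemma \ref{lm:index}, some $\bA(I)$ with $\#I=k-2$ has a fixed point
in $X$. This point is fixed by $K_I$, since $\mu(K_I)\subseteq\bA(I)$,
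contrary to our supposition.
\end{proof}

\subsection{Blocks}

\begin{Lemma}\label{lm:blocks}
The set $X$ is the disjoint union of $F_1,\dots,F_k$. The generator
$\sigma_i$ interchanges $F_i$ and $F_{i+1}$ and preserves every other
$F_j$.
\end{Lemma}

\begin{proof}
If $\#T\le2$ and $\#T'\le2$, the complements of $T$ and $T'$ have at
least $k-4\ge2$ common points. So Lemma \ref{lm:K}$(a)$ gives
$$
F_T\cap F_{T'}=F_{T\cap T'}.
$$
In particular, the sets $F_i$ are pairwise disjoint,
$F_i\cup F_j\subseteq F_{ij}$, and the sets
$$
F_{ij}\setminus(F_i\cup F_j),\qquad 1\le i<j\le k,
$$
are pairwise disjoint. The latter sets all have size $\#F_{12}-2\,\#F_1$,
and there are $\binom k2\ge3k-6>n$ of them. Hence they are empty, that is,
\begin{equation}\label{eq:split}
F_{ij}=F_i\sqcup F_j.
\end{equation}
By Lemma \ref{lm:fixed}, the sets $F_i$ are therefore non-empty.

If $j\ne i,i+1$, then $\sigma_i$ lies in $B_{\D_k\setminus\{j\}}$, so it
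normalizes $K_{\D_k\setminus\{j\}}$ and preserves $F_j$. By Lemma
\ref{lm:K}$(b)$, $\sigma_i$ maps $F_{i+1}$ onto $F_i$ and preserves
$F_{i,i+1}$. By \eqref{eq:split} it must map $F_i$ onto $F_{i+1}$. Thus
$F_1\cup\dots\cup F_k$ is a non-empty invariant set, and it equals $X$ by
transitivity.
\end{proof}

\subsection{Coordinates}

\begin{Lemma}\label{lm:coord}
The action on $X$ is conjugate to $\varphi_{u,v}$ for some commuting
permutations $u,v$ of the set $Y=F_k$.
\end{Lemma}

\begin{proof}
Using Lemma \ref{lm:blocks}, identify $Y\times\D_k$ with $X$ by
$(y,j)\mapsto\sigma_j\sigma_{j+1}\cdots\sigma_{k-1}y\in F_j$. Then there
are $u_i,v_j\in\bS(Y)$ such that
\begin{gather*}
\sigma_i(y,i+1)=(y,i),\qquad \sigma_i(y,i)=(u_iy,i+1),\\
\sigma_i(y,j)=(v_jy,j)\qquad(j\ne i,i+1).
\end{gather*}
Here $v_j$ does not depend on $i$. Indeed, if $\sigma_i$ and $\sigma_l$
both lie in $B_{\D_k\setminus\{j\}}$, then $\sigma_l^{-1}\sigma_i$ lies
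in $K_{\D_k\setminus\{j\}}$ and fixes $F_j$ pointwise.

Given $i$, choose $l$ with $|l-i|\ge2$. Applying
$\sigma_l\sigma_i=\sigma_i\sigma_l$ to $(y,i+1)$, we get $v_i=v_{i+1}$.
So all $v_j$ equal one permutation $v$. Applying the same relation to
$(y,i)$, we get $vu_i=u_iv$. Finally, the relation
$\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ applied
to $(y,i+1)$ gives $u_iv=vu_{i+1}$. So all $u_i$ equal one permutation
$u$, which commutes with $v$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lm:coord} we may assume that $\psi=\varphi_{u,v}$. Then
$n=k\cdot\#Y<3k$, so $\#Y\le2$. If $\#Y=1$, then $\psi=\mu$.

Let $\#Y=2$. There are four pairs $(u,v)$, and $\varphi_{1,1}$ is
intransitive. The other three give $\varphi_1,\varphi_2,\varphi_3$. Each
of these permutes the sets $Y\times\{j\}$ through $\mu$, and one of
$\sigma_1^2,\sigma_2$ interchanges the two points of $Y\times\{1\}$.
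Hence each is non-cyclic, transitive and imprimitive. They are pairwise
non-conjugate, because the image of $\sigma_1$ is, respectively, a
$4$-cycle, a product of $k$ disjoint transpositions, and a disjoint
product of a $4$-cycle and $k-2$ transpositions.
\end{proof}

\end{document}
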